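\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Cubic distances over the prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a subset of the prime field $\F_p$ with $2\le |A|\le p^{1/2}$. We prove that the set of cubic distances of $A\times A$ satisfies
\[|(A-A)^3+(A-A)^3|\gg \frac{|A|^{5/3}}{(\log |A|)^{6}}.\]
Koh, Mojarrad, Pham, and Valculescu obtained the exponent $8/7$, which Le Quang-Ham recently raised to $4/3$. Our bound also passes the exponent $8/5$ given by the standard higher energy argument with the new Szemer\'edi--Trotter theorems in positive characteristic. It is a special case of an estimate valid for every cubic polynomial, every field, and sets of every size.
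\end{abstract}

\section{Introduction}
Let $p$ be a prime and let $A\subset\F_p$. The \emph{cubic distance} between two points $(a,c)$ and $(b,d)$ of $\F_p^2$ is $(a-b)^3+(c-d)^3$. Thus the cubic distances of $A\times A$ form the set $(A-A)^3+(A-A)^3$, where $(A-A)^3=\{(a-b)^3\colon a,b\in A\}$. The notations $X\gg Y$ and $Y\ll X$ mean that $X\ge cY$ for an absolute constant $c>0$.

An arithmetic progression $A$ determines $O(\min\{|A|^2,p\})$ cubic distances, and it is natural to expect that no set determines essentially fewer. For squares in place of cubes, Petridis \cite{Pet} obtained the lower bound $\min\{|A|^{3/2},p\}$ from Rudnev's point-plane theorem \cite{R}. The same tool has been less effective for cubes. Aksoy Yazici, Murphy, Rudnev, and Shkredov \cite{AMRS} proved that there are $\gg|A|^{36/35}$ cubic distances when $|A|\le p^{7/12}$. In the same range, Koh, Mojarrad, Pham, and Valculescu \cite{KMPV} showed that
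\begin{equation}\label{eq:old}
|(A-A)^3+(A-A)^3|\gg |A|^{8/7}.
\end{equation}

Recently Lewko \cite{Lew} proved the Szemer\'edi--Trotter theorem over arbitrary fields, and Miao and Xie \cite{MX} independently proved it over prime fields. Le Quang-Ham \cite{LQH} extended it to two-parameter families of curves. His application to polynomial values on difference sets gives
\[|(A-A)^3+(A-A)^3|\gg \min\{|A|^{4/3},p\},\]
which is the strongest bound we have found stated in the literature.

More can be extracted from these incidence theorems by arguments developed for convex sets of real numbers. For small $A$, the argument of Elekes, Nathanson, and Ruzsa \cite{ENR} gives the exponent $3/2$, and that of Schoen and Shkredov \cite{SS} gives $8/5$ up to logarithms. Bloom \cite{Bl} improved exponents of the latter type by a small amount. For instance, Yao Zhi \cite{Zhi} used Bloom's theorem to show that $|AA-AA|\gg_\varepsilon |A|^{8/5+1/4175-\varepsilon}$ for $|A|\le p^{1/2}$. For real convex sequences, the exponent $5/3-\varepsilon$ for the difference set is a consequence of the three-fold energy bound of Cushman, Demeter, and Wu \cite{CDW}, whose proof depends on the ordering of $\mathbb{R}$.

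Our main result reaches the exponent $5/3$ for cubic distances in $\F_p$.

\begin{theorem}\label{thm:cubes}
Let $A\subset\F_p$ with $2\le |A|\le p^{1/2}$. Then
\[|(A-A)^3+(A-A)^3|\gg \frac{|A|^{5/3}}{(\log|A|)^6}.\]
\end{theorem}

We deduce it from a statement with no restriction on the field or on the size of the set. From now on $\F$ is a field of characteristic $p$. In characteristic zero we put $p=\infty$ and $1/p=0$.

\begin{theorem}\label{thm:general}
Let $f\in\F[x]$ have degree three, and let $A\subset\F$ be a finite set with $|A|\ge2$. Then
\[|f(A-A)-f(A-A)|\gg \frac{\min\left\{|A|^{5/3},\ p^{1/3}|A|,\ p\right\}}{(\log|A|)^6}.\]
\end{theorem}

In particular, throughout the range $|A|\le p^{7/12}$ of \eqref{eq:old}, the exponent $8/7$ can be replaced by $11/7$, up to the logarithmic factor. We do not reach the expected bound $\min\{|A|^2,p\}$, which remains open. With a third summand, our method does give this bound, up to logarithms, for sets with a small difference set.

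\begin{theorem}\label{thm:three}
Let $f\in\F[x]$ have degree three, and let $A\subset\F$ be a finite set with $|A|\ge2$ and $|A-A|\le M|A|$. Then
\[|f(A-A)+f(A-A)+f(A-A)|\gg \frac{\min\{|A|^2,p\}}{M(\log|A|)^6}.\]
\end{theorem}

The proof of Theorem \ref{thm:general} starts from the triangle count of Schoen and Shkredov. This reduces the problem to a third moment, which incidence bounds control directly, and a three-fold additive energy. The new part is the estimate for this energy. Two steps of Weyl differencing turn a cubic into a product of three linear factors. The resulting equation compares the slopes spanned by a Cartesian product with the products $(a_0-a_1)(a_0-a_2)$, and both are controlled by collinear triples. The differencing loses a factor that depends on the additive energy of $A$. We weight the elements of $A$ so that this loss is cancelled by a gain in the third moment. This is why Theorems \ref{thm:cubes} and \ref{thm:general} need no assumption on the structure of $A$.

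Section 2 collects the incidence bounds and a regularization lemma. Theorems \ref{thm:cubes} and \ref{thm:general} are proved in Section 3. Section 4 contains the proof of Theorem \ref{thm:three} and an example showing the limit of the argument.

\section{Tools}
Our theorems are trivial for $p\le3$, so we assume that $5\le p\le\infty$. Multiplying $f$ by a non-zero constant changes none of the cardinalities involved, so we also assume that
\[f(x)=\tfrac16x^3+c_2x^2+c_1x+c_0 .\]

We quote two incidence theorems. The first is \cite[Theorem 1]{Lew}, and the second is a special case of \cite[Theorem 1.1]{LQH}.

\begin{theorem}[{\bf Lewko}, \cite{Lew}]\label{thm:lewko}
The number of incidences between $m$ points and $n$ lines in $\F^2$ is
\[\ll (mn)^{2/3}+m+n+\frac{mn}{p}.\]
\end{theorem}

\begin{theorem}[{\bf Le Quang-Ham}, \cite{LQH}]\label{thm:lqh}
Let $\Phi\in\F[x_1,x_2,y_1,y_2]$ have degree at most three, and let $P,P'\subset\F^2$ have sizes $m$ and $n$. If the bipartite graph $\{(u,v)\in P\times P'\colon \Phi(u,v)=0\}$ contains no $K_{3,3}$, then its number of edges is
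\[\ll (mn)^{2/3}+m+n+\frac{mn}{p}.\]
\end{theorem}

The next two lemmas are standard consequences of these bounds. Over $\mathbb{R}$, the arguments go back to \cite{ER, PS} and to \cite{ENR, SS}, respectively. We include proofs in order to record the dependence on $p$.

\begin{lemma}\label{lem:slopes}
Let $U,V,A\subset\F$ be finite and nonempty, and put $n=|U||V|$ and $N=|A|$. For $y\in\F$ define
\begin{align*}
D_{U,V}(y)&=|\{(u,u',v,v')\in U^2\times V^2\colon u\ne u',\ v-v'=y(u-u')\}|,\\
T(y)&=|\{(a_0,a_1,a_2)\in A^3\colon (a_0-a_1)(a_0-a_2)=y\}|.
\end{align*}
Then
\[\sum_{y\ne0}D_{U,V}(y)^2\ll n^3\log(2|U|)+\frac{n^4}{p},\qquad \sum_{y\ne0}T(y)^2\ll N^4\log(2N)+\frac{N^6}{p}.\]
\end{lemma}
\begin{proof}
For a line $\ell$, put $k_\ell=|\ell\cap(U\times V)|$. Let $\LL$ be the set of lines with $k_\ell\ge2$ that are neither horizontal nor vertical. We first show that
\begin{equation}\label{eq:triples}
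\sum_{\ell\in\LL}k_\ell^3\ll n^2\log(2|U|)+\frac{n^3}{p}.
\end{equation}
Put $k_0=C(1+n/p)$ with a large absolute constant $C$. Since $\sum_{\ell\in\LL}k_\ell^2\le 2n^2$, the lines with $k_\ell<k_0$ contribute $O(n^2+n^3/p)$. Every $\ell\in\LL$ has $k_\ell\le\min\{|U|,|V|\}\le n^{1/2}$. For $k_0\le k\le n^{1/2}$, let $n_k$ be the number of $\ell\in\LL$ with $k_\ell\ge k$. Theorem \ref{thm:lewko} gives
\[kn_k\ll (nn_k)^{2/3}+n+n_k(1+n/p).\]
The last term is absorbed by the left side, so $n_k\ll n^2/k^3+n/k\ll n^2/k^3$. Summing over dyadic $k\le|U|$ proves \eqref{eq:triples}.

For $y\ne 0$, let $\LL_y$ consist of the lines in $\LL$ with slope $y$. These lines are disjoint, so the Cauchy--Schwarz inequality gives
\[D_{U,V}(y)^2\le\Big(\sum_{\ell\in\LL_y}k_\ell^2\Big)^2\le n\sum_{\ell\in\LL_y}k_\ell^3.\]
Summing over $y$ and using \eqref{eq:triples}, we obtain the first estimate.

For the second, take $U=V=A$. Given $z\in A^2$ and $\xi\ne0$, let $\kappa_z(\xi)$ count the points of $A^2\setminus\{z\}$ on the line through $z$ with slope $\xi$. The equation
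\[(a_0-a_1)(a_0-a_2)=(b_0-b_1)(b_0-b_2)\ne0\]
says that the lines from $z=(a_0,b_0)$ to $(a_1,b_1)$ and to $(a_2,b_2)$ have reciprocal non-zero slopes. Hence
\[\sum_{y\ne0}T(y)^2=\sum_{z\in A^2}\sum_{\xi\ne0}\kappa_z(\xi)\kappa_z(1/\xi)\le\sum_{z\in A^2}\sum_{\xi\ne0}\kappa_z(\xi)^2=\sum_{\ell\in\LL}k_\ell(k_\ell-1)^2,\]
and \eqref{eq:triples} applies again.
\end{proof}

\begin{lemma}\label{lem:third}
Let $A,X\subset\F$ be finite and nonempty, with $|A|=N$, and put
\[R(s)=|\{(a,b,x)\in A\times A\times X\colon f(a-b)-x=s\}|.\]
Then
\[\sum_sR(s)^3\ll N^4|X|^2\log(2N)+\frac{N^6|X|^3}{p^2}.\]
\end{lemma}
\begin{proof}
Put $\tau_0=C(N+N^2|X|/p)$ with a large absolute constant $C$. As $\sum_sR(s)=N^2|X|$, the values $s$ with $R(s)<\tau_0$ contribute at most $\tau_0^2N^2|X|$, which is acceptable.

Let $\tau\ge\tau_0$, and suppose that $S=\{s\colon R(s)\ge\tau\}$ is nonempty. Join $(a,s)\in A\times S$ to $(b,x)\in A\times X$ when $f(a-b)-x-s=0$. For $b\ne b'$, the polynomial $f(a-b)-f(a-b')$ has degree exactly two in $a$. It follows that two distinct vertices $(b,x)$ and $(b',x')$ have at most two common neighbours. By Theorem \ref{thm:lqh},
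\[\tau|S|\ll (N^2|S||X|)^{2/3}+N|X|+|S|(N+N^2|X|/p).\]
The last term is absorbed by the left side. Moreover $R(s)\le N^2$ and $R(s)\le3N|X|$ for all $s$, so $\tau^2\le3N^3|X|$. Therefore
\[|S|\ll \frac{N^4|X|^2}{\tau^3}+\frac{N|X|}{\tau}\ll\frac{N^4|X|^2}{\tau^3}.\]
Summing over dyadic $\tau\le N^2$ finishes the proof.
\end{proof}

For a finite set $A\subset\F$ we write
\[A_s=A\cap(A+s),\qquad r_A(s)=|A_s|,\qquad E(A)=\sum_sr_A(s)^2.\]
Thus $r_A(s)$ counts the representations of $s$ as a difference of two elements of $A$, and the additive energy $E(A)$ counts the quadruples $(a,b,c,d)\in A^4$ with $a-b=c-d$. Let $\alpha_A(a)$ be the proportion of these quadruples whose first entry is $a$. Then $\alpha_A$ is a probability distribution on $A$, and
\begin{equation}\label{eq:alpha}
\alpha_A(a)=\frac1{E(A)}\sum_{b\in A}r_A(a-b)=\frac1{E(A)}\sum_sr_A(s)1_{A_s}(a)\qquad(a\in A).
\end{equation}
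On a large subset, this distribution has no heavy atoms. The deletion argument below is a form of the passage to connected subsets used by Shkredov \cite{Sh}.

\begin{lemma}\label{lem:reg}
Every set $B\subset\F$ of size $n\ge2$ has a subset $A$ with $|A|>n/2$ such that $\alpha_A(a)\le 3\log(4n)/n$ for all $a\in A$.
\end{lemma}
\begin{proof}
Put $\delta=3\log(4n)/n$, and start with $A=B$. As long as some $a\in A$ has $\alpha_A(a)>\delta$, delete it. Each deletion multiplies the energy by a factor smaller than $1-\delta\le e^{-\delta}$. After $\lfloor n/2\rfloor\ge n/3$ deletions we would have $|A|\ge n/2$ and
\[E(A)<n^3e^{-\delta n/3}=n^2/4,\]
contrary to $E(A)\ge|A|^2$. So the process stops earlier.
\end{proof}

\section{Proofs of Theorems \ref{thm:cubes} and \ref{thm:general}}
All functions on $\F$ below have finite support, and $\|\cdot\|_q$ is the $\ell^q$ norm with respect to counting measure. We put
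\[(\phi*\psi)(x)=\sum_y\phi(y)\psi(x-y),\qquad(\phi\circ\psi)(x)=\sum_y\phi(x+y)\psi(y).\]
For a character $\chi$ of the discrete group $(\F,+)$, let $\widehat\phi(\chi)=\sum_x\phi(x)\chi(x)$. Integrals in $\chi$ are taken with respect to the Haar probability measure on the dual group. For $\F=\F_p$ they are simply averages over the $p$ characters.

The first lemma is a weighted form of the triangle count of Schoen and Shkredov \cite{SS}. It holds in any abelian group.

\begin{lemma}\label{lem:triangles}
Let $\nu$ be a probability distribution with finite support $B$, and put $t=|B-B|$. Then
\[1\ll t^3\,\|\nu\circ\nu\|_3^3\,\|\nu*\nu*\nu\|_2^2.\]
\end{lemma}
\begin{proof}
Put $\rho=\nu\circ\nu$ and $\PP=\{d\colon\rho(d)\ge1/(6t)\}$, so that $\sum_{d\notin\PP}\rho(d)\le1/6$. Let $e_1,e_2,e_3$ be independent with distribution $\nu$. With probability at least $1/2$, the pair $(e_1-e_2,e_2-e_3)$ lies in
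\[\mathcal{T}=\{(d,d')\colon d,\ d',\ -d-d'\in\PP\}.\]
Let $W$ be the distribution of this pair. Two independent triples give the same pair exactly when $e_1-e_1'=e_2-e_2'=e_3-e_3'$. Hence $\sum W(d,d')^2=\|\rho\|_3^3$, and the Cauchy--Schwarz inequality yields $1/4\le|\mathcal{T}|\,\|\rho\|_3^3$. On the other hand,
\[|\mathcal{T}|\le(6t)^3(\rho*\rho*\rho)(0)=(6t)^3\int|\widehat\nu(\chi)|^6\,d\chi=(6t)^3\|\nu*\nu*\nu\|_2^2.\qedhere\]
\end{proof}

For the next three lemmas, fix $A\subset\F$ with $N=|A|\ge2$, and write
\[L=\log(2N),\qquad r=r_A,\qquad E=E(A),\qquad K=N^3/E\ge1.\]
Let $\nu$ be the distribution of $f(a-b)$, where $a$ and $b$ are independent with distribution $\alpha_A$. We also need two further probability distributions:
\begin{align*}
\pi(h)&=r(h)^2/E,\\
\omega(y)&=\frac1E\left|\{(a_0,a_1,a_2)\in A^3\colon a_1+a_2-a_0\in A,\ (a_0-a_1)(a_0-a_2)=y\}\right|.
\end{align*}
We will use the following identity twice:
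\begin{equation}\label{eq:pairs}
|\{s\colon a,a'\in A_s\}|=r(a-a')\qquad(a,a'\in A).
\end{equation}
It holds because $s\mapsto(a-s,a'-s)$ is a bijection from the set on the left to the set of pairs in $A^2$ with difference $a-a'$.

The following lemma is the differencing step. The weights $\alpha_A$ allow us to carry it out inside the sets $A_s$, so that each difference appears in proportion to its popularity.

\begin{lemma}\label{lem:weyl}
For every character $\chi$,
\[|\widehat\nu(\chi)|^4\le\sum_{h,y}\pi(h)\omega(y)\chi(hy).\]
\end{lemma}
\begin{proof}
By \eqref{eq:alpha}, $\alpha_A$ is the average of the uniform distributions on the nonempty sets $A_s$, with weights $\pi(s)$. Thus, summing over $s,s'\in A-A$,
\[\widehat\nu(\chi)=\sum_{s,s'}\pi(s)\pi(s')\cdot\frac1{r(s)r(s')}\sum_{a\in A_s}\sum_{b\in A_{s'}}\chi(f(a-b)).\]
Put $G(a,a',b,b')=f(a-b)-f(a-b')-f(a'-b)+f(a'-b')$. Two applications of the Cauchy--Schwarz inequality show that
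\[\Big|\frac1{r(s)r(s')}\sum_{a\in A_s}\sum_{b\in A_{s'}}\chi(f(a-b))\Big|^4\le\frac1{r(s)^2r(s')^2}\sum_{a,a'\in A_s}\ \sum_{b,b'\in A_{s'}}\chi(G(a,a',b,b')).\]
By Jensen's inequality and \eqref{eq:pairs}, we obtain
\begin{equation}\label{eq:box}
|\widehat\nu(\chi)|^4\le\frac1{E^2}\sum_{a,a',b,b'\in A}r(a-a')\,r(b-b')\,\chi(G(a,a',b,b')).
\end{equation}
Write $a'=a-g$ and $b'=b-h$, so that $a\in A_g$ and $b\in A_h$. Since the leading coefficient of $f$ is $1/6$,
\[G(a,a-g,b,b-h)=-gh(a-b)-gh\Big(\frac{h-g}{2}+2c_2\Big).\]
The last term does not depend on $a$ or $b$. Hence, with $\sigma_g(z)=|\sum_{a\in A_g}\chi(za)|$, the inequality \eqref{eq:box} gives
\[|\widehat\nu(\chi)|^4\le\frac1{E^2}\sum_{g,h}r(g)r(h)\,\sigma_g(gh)\,\sigma_h(gh)\le\frac1{E^2}\sum_{g,h}r(h)^2\sigma_g(gh)^2.\]
In the second step we applied $uv\le(u^2+v^2)/2$ with $u=r(h)\sigma_g(gh)$ and $v=r(g)\sigma_h(gh)$, and used the symmetry between $g$ and $h$. Finally, the substitution $a_1=a_0-g$ shows that
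\[\sum_g\sigma_g(gh)^2=\sum_g\sum_{a_0,a_2\in A_g}\chi\big(hg(a_0-a_2)\big)=E\sum_y\omega(y)\chi(hy).\]
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mixed}
For every finite nonempty $X\subset\F$,
\[\|\nu*\nu*1_X\|_2^2\ll\frac{K|X|}{N}+K\Big(\frac L{N^2}+\frac1p\Big)^{1/2}\left(\Big(\frac{KL}{N}\Big)^{1/2}|X|^{3/2}+\frac{|X|^2}{p^{1/2}}\right).\]
\end{lemma}
\begin{proof}
Multiplying the inequality of Lemma \ref{lem:weyl} by $|\widehat{1_X}(\chi)|^2$ and integrating, we get
\[\|\nu*\nu*1_X\|_2^2\le\sum_{h,y}\pi(h)\omega(y)r_X(hy).\]
We have $\pi(0)=N^2/E$ and $\omega(0)\le2N^2/E$. So the terms with $hy=0$ contribute at most $3K|X|/N$. The remaining terms add up to
\begin{equation}\label{eq:pairing}
\sum_{y\ne0}\omega(y)\psi(y),\qquad\text{where}\quad\psi(y)=\sum_{h\ne0}\pi(h)r_X(hy).
\end{equation}
Since $\omega\le T/E$, Lemma \ref{lem:slopes} gives
\begin{equation}\label{eq:omega}
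\Big(\sum_{y\ne0}\omega(y)^2\Big)^{1/2}\ll K\Big(\frac L{N^2}+\frac1p\Big)^{1/2}.
\end{equation}
To estimate $\psi$, sum \eqref{eq:pairs} over the pairs with $a-a'=h$. This gives $r(h)^2=\sum_sr_{A_s}(h)$, and therefore
\[\psi(y)=\frac1E\sum_{s\in A-A}D_{A_s,X}(y).\]
By the triangle inequality and Lemma \ref{lem:slopes},
\[\Big(\sum_{y\ne0}\psi(y)^2\Big)^{1/2}\ll\frac1E\sum_s\left(L^{1/2}r(s)^{3/2}|X|^{3/2}+\frac{r(s)^2|X|^2}{p^{1/2}}\right).\]
As $\sum_sr(s)=N^2$, the Cauchy--Schwarz inequality gives $\sum_sr(s)^{3/2}\le NE^{1/2}=E(K/N)^{1/2}$. Hence
\begin{equation}\label{eq:psi}
\Big(\sum_{y\ne0}\psi(y)^2\Big)^{1/2}\ll\Big(\frac{KL}N\Big)^{1/2}|X|^{3/2}+\frac{|X|^2}{p^{1/2}}.
\end{equation}
We conclude by applying the Cauchy--Schwarz inequality to \eqref{eq:pairing} and inserting \eqref{eq:omega} and \eqref{eq:psi}.
\end{proof}

We can now bound both norms in Lemma \ref{lem:triangles}. Note that $K$ appears with opposite exponents in the two estimates.

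\begin{lemma}\label{lem:moments}
Suppose that $\alpha_A(a)\ll L/N$ for all $a\in A$. Then
\begin{align}
\|\nu\circ\nu\|_3^3&\ll L^{11}\Big(\frac1{KN^3}+\frac1{p^2}\Big),\label{eq:m3}\\
\|\nu*\nu*\nu\|_2^2&\ll L^6K\Big(\frac1{N^2}+\frac1p\Big).\label{eq:m6}
\end{align}
\end{lemma}
\begin{proof}
Let $\nu_0$ be the distribution of $f(a-b)$ for $(a,b)$ uniform on $A^2$. By assumption, $\nu\ll L^2\nu_0$ pointwise. Put $Q=\|\nu\|_2^2$. Since $f$ takes each value at most three times,
\begin{equation}\label{eq:Q}
Q\ll L^4\|\nu_0\|_2^2\le\frac{3L^4E}{N^4}=\frac{3L^4}{KN}.
\end{equation}
Also $N^{-2}\le Q\le 1$, because the support of $\nu$ has at most $N^2$ elements.

Write $\nu=\int_0^11_{X_\lambda}\,d\lambda$, where $X_\lambda=\{x\colon\nu(x)>\lambda\}$. Then $\int_0^1|X_\lambda|\,d\lambda=1$ and $|X_\lambda|\le\min\{1/\lambda,Q/\lambda^2\}$. Splitting the integrals at $\lambda=Q$, we find that
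\begin{equation}\label{eq:layers}
\int_0^1|X_\lambda|^{1/2}d\lambda\ll LQ^{1/2},\qquad\int_0^1|X_\lambda|^{2/3}d\lambda\ll Q^{1/3},\qquad\int_0^1|X_\lambda|^{3/4}d\lambda\ll Q^{1/4}.
\end{equation}

In the notation of Lemma \ref{lem:third} we have $\nu_0\circ1_X=R/N^2$. Therefore
\[\|\nu_0\circ1_X\|_3\ll L^{1/3}N^{-2/3}|X|^{2/3}+p^{-2/3}|X|.\]
Minkowski's inequality and \eqref{eq:layers} now give
\[\|\nu\circ\nu\|_3^3\ll L^6\|\nu_0\circ\nu\|_3^3\ll L^6\Big(\frac{LQ}{N^2}+\frac1{p^2}\Big).\]
Together with \eqref{eq:Q}, this proves \eqref{eq:m3}.

Similarly, take square roots in Lemma \ref{lem:mixed} with $X=X_\lambda$, integrate in $\lambda$, and square. By \eqref{eq:layers}, the result is
\[\|\nu*\nu*\nu\|_2^2\ll\frac{L^2KQ}{N}+K\Big(\frac L{N^2}+\frac1p\Big)^{1/2}\Big(\frac{LKQ}{N}+\frac1p\Big)^{1/2}.\]
By \eqref{eq:Q} we have $KQ/N\ll L^4/N^2$. So the right side is $O(L^6N^{-2}+L^3K(N^{-2}+p^{-1}))$, and \eqref{eq:m6} follows because $K\ge1$.
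\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Replace $A$ by the subset given by Lemma \ref{lem:reg}. This changes the claimed lower bound by at most a constant factor, and the hypothesis of Lemma \ref{lem:moments} now holds. The support of $\nu$ is $f(A-A)$. Put $t=|f(A-A)-f(A-A)|$.

Suppose first that $KN^3\ge p^2$. H\"older's inequality gives $1=\|\nu\circ\nu\|_1\le t^{2/3}\|\nu\circ\nu\|_3$. By \eqref{eq:m3} we get $1\ll t^2L^{11}p^{-2}$, so $t\gg pL^{-11/2}$.

Now suppose that $KN^3<p^2$. Then Lemmas \ref{lem:triangles} and \ref{lem:moments} give
\[1\ll t^3\cdot\frac{L^{11}}{KN^3}\cdot L^6K\Big(\frac1{N^2}+\frac1p\Big)=t^3L^{17}\Big(\frac1{N^5}+\frac1{pN^3}\Big).\]
Hence $t\gg L^{-17/3}\min\{N^{5/3},p^{1/3}N\}$. The theorem follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Take $f(x)=x^3$ in Theorem \ref{thm:general}. The set $(A-A)^3$ is symmetric about zero, so its sumset and its difference set coincide. When $|A|\le p^{1/2}$, we have $|A|^{5/3}\le p^{1/3}|A|\le p$.
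\end{proof}

\section{Proof of Theorem \ref{thm:three}}
\begin{proof}[Proof of Theorem \ref{thm:three}]
Replace $A$ by the subset given by Lemma \ref{lem:reg}, and use the notation of Section 3. The new set satisfies $|A-A|\le2MN$. By the Cauchy--Schwarz inequality, $E\ge N^4/|A-A|$, so $K\le2M$. The distribution $\nu*\nu*\nu$ is supported on $f(A-A)+f(A-A)+f(A-A)$. Another application of the Cauchy--Schwarz inequality, together with \eqref{eq:m6}, gives
\[|f(A-A)+f(A-A)+f(A-A)|\ge\|\nu*\nu*\nu\|_2^{-2}\gg\frac{\min\{N^2,p\}}{ML^6}.\qedhere\]
\end{proof}

We close by noting that the two estimates of Lemma \ref{lem:moments} cannot by themselves give an exponent above $5/3$. Let $q$ be an odd prime and put $N=q^3$. In the additive group of symmetric $3\times3$ matrices over $\F_q$, let $\nu$ be the distribution of $vv^T$ for $v$ uniform on $\F_q^3$.

A non-zero quadratic form has $O(q)$ factorizations into two linear forms. Hence $\nu\circ\nu\ll q^{-5}$ away from zero, while $(\nu\circ\nu)(0)\ll q^{-3}$. This gives $\|\nu\circ\nu\|_3^3\ll N^{-3}$. The Fourier coefficient of $\nu$ at a matrix of rank $j$ has modulus $q^{-j/2}$, and there are $O(q^{3j})$ such matrices. This gives $\|\nu*\nu*\nu\|_2^2\ll N^{-2}$. Nevertheless, $\nu\circ\nu$ is supported on the singular matrices, of which there are only $O(q^5)=O(N^{5/3})$. Any improvement of the exponent in Theorem \ref{thm:cubes} must therefore use further information about cubes.

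\end{document}
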